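\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\K}{\mathcal{K}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\tu}{\tilde u}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title{Fine initial trace of solutions of a degenerate Hamilton-Jacobi
parabolic equation with absorption}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We classify all the nonnegative solutions of
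\[
u_t-\Delta_pu+|\nabla u|^q=0
\]
in $\R^N\times(0,T)$, for $p>2$ and $p-1<q<p$, with no condition at infinity.
This includes the supercritical range $q\ge p-N/(N+1)$, where the usual
initial trace does not determine the solution. Every solution is a monotone
limit of integrable solutions and is determined by a fine initial trace. The
measures which occur as fine traces are characterized by means of the Bessel
capacity $C_{\alpha,s}$, with $\alpha=(p-q)/(q-p+2)$ and $s=(q-p+2)/(q-p+1)$.
In particular a nonnegative Radon measure is the initial datum of a solution if
and only if it vanishes on the sets of zero capacity, and this solution is
unique.

\medskip
\textbf{A.M.S. Subject Classification }35K92, 35K15, 35K65, 35B45, 31C15
\end{abstract}

\tableofcontents

\section{Introduction}

This article deals with the nonnegative solutions of the degenerate
Hamilton-Jacobi equation
\begin{equation}
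u_t-\Delta_pu+|\nabla u|^q=0\label{eq}
\end{equation}
in $Q_T=\R^N\times(0,T)$, $T\le\infty$, where
$\Delta_pu=\dv(|\nabla u|^{p-2}\nabla u)$, $N\ge1$, and throughout
\[
p>2,\qquad p-1<q<p.
\]
Nothing is assumed as $|x|\to\infty$ or as $t\to0$. We answer three questions.
Which object does a solution leave at time $0$? Which objects occur? Does this
object determine the solution?\medskip

We begin with earlier work. For $p=2$, bounded measure data were treated in
\cite{BeL} when $q<(N+2)/(N+1)$, and the trace problem was taken up by
Bidaut-V\'eron and Dao \cite{BD}. They attach to each solution a couple
$(\mathcal S_0,u_0)$, which we call the \emph{rough trace}: $\mathcal S_0$ is
closed, $u(\cdot,t)$ converges weakly$^*$ to the Radon measure $u_0$ outside
$\mathcal S_0$, and its integral tends to $\infty$ on every open set meeting
$\mathcal S_0$. They construct solutions with a prescribed rough trace in the
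subcritical range, and prove uniqueness in special cases. They leave open the
general uniqueness problem and, in the supercritical range, the description of
the possible traces, for instance whether $\mathcal S_0=\R^N$ can occur.

For the quasilinear equation, regularizing effects, gradient bounds and large
time behaviour are studied in \cite{ATU,BL,BD2,LV}. The critical exponent is
\[
q_*=p-\frac N{N+1},
\]
and a self-similar very singular solution exists for $p-1<q<q_*$, see
\cite{Sh}. In a subcritical range with $p<2$, well-posedness for bounded
measures is proved in \cite{IL}, assuming that it holds without absorption.
Rough traces for the $p$-Laplacian with an absorption $f(u)$ are studied in
\cite{NV}.

The model for a complete theory is the semilinear absorption $u^q$. There the
rough trace classifies the solutions in the subcritical range \cite{MV}, and
the good measures are characterized by a capacity \cite{BP}. In the
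supercritical elliptic case, an example of Le Gall led Dynkin and Kuznetsov
\cite{DK} to a \emph{fine trace}. It classifies the monotone limits of
solutions with measure data. That all solutions are such limits was proved by
Mselati \cite{Ms}, Dynkin \cite{Dy} and Marcus \cite{Ma}, and for the heat
equation with absorption by Gkikas and V\'eron \cite{GV}.\medskip

We carry out this programme for (\ref{eq}). There are three obstacles.\medskip

1) The diffusion is nonlinear. No representation formula, duality or convexity
is available, and uniqueness for measure data has to be proved even without
absorption.\medskip

2) The absorption is not monotone, so that the $L^1$ contraction is
lost.\medskip

3) Diffusion and absorption both vanish where $\nabla u=0$, and the solutions
have free boundaries. Thus no strong comparison principle can be used.\medskip

The relevant capacity turns out to be the Bessel capacity $C_{\alpha,s}$ of
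$\R^N$, where
\[
\alpha=\frac{p-q}{q-p+2},\qquad s=\frac{q-p+2}{q-p+1}.
\]
A set is \emph{polar} if its capacity is zero. Points are polar exactly when
$\alpha s\le N$, that is $q\ge q_*$. All our measures are nonnegative Borel
measures. A measure is \emph{diffuse} if it vanishes on polar sets. A set $O$
is \emph{quasi-open} if there are open sets $G$ of arbitrarily small capacity
such that $O\cup G$ is open. A solution is \emph{integrable} if
$\sup_t\|u(\cdot,t)\|_{L^1}<\infty$. Such a solution converges to a finite
measure as $t\to0$, called its trace, see Section \ref{s3}.

\begin{definition}
(i) The \textbf{fine trace} of a solution $u$ is defined on the Borel sets by
\[
\Tr u\,(E)=\sup\{\nu(E):\ \nu\text{ is the trace of an integrable solution }
v\le u\}.
\]
(ii) A measure $\UU$ is \textbf{admissible} if it is diffuse and there is a
partition $\R^N=\mathcal R\cup\mathcal S$ such that:

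$\bullet$ $\mathcal R$ is not polar, and is a countable union of quasi-open
Borel sets of finite $\UU$-measure;

$\bullet$ $\UU(E)=\infty$ for every nonpolar Borel set $E\subset\mathcal S$.
\end{definition}

These notions follow the ideas of \cite{DK}, and of the capacitary measures of
\cite{DM}. The main result, proved in Section \ref{s6}, is a complete
classification.

\begin{theorem}\label{main}
The map $u\mapsto\Tr u$ is a bijection from the set of nonnegative solutions of
(\ref{eq}) in $Q_T$ onto the set of admissible measures, and $u\le v$ if and
only if $\Tr u\le\Tr v$. Every solution is the limit of a nondecreasing
sequence of integrable solutions.
\end{theorem}

It settles the Cauchy problem with measure data of arbitrary growth.

\begin{theorem}\label{radon}
Let $u_0$ be a Radon measure on $\R^N$. There exists a nonnegative solution of
(\ref{eq}) such that $u(\cdot,t)\to u_0$ weakly$^*$ as $t\to0$ if and only if
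$u_0$ is diffuse. This solution is unique, and nondecreasing with respect to
$u_0$.
\end{theorem}

It also shows exactly when the rough trace is sufficient.

\begin{theorem}\label{rough}
Every nonnegative solution has a rough trace $(\mathcal S_0,u_0)$.

(i) If $q<q_*$, every couple with $\mathcal S_0\ne\R^N$ is the rough trace of
exactly one solution, and $\mathcal S_0=\R^N$ does not occur. If $q\ge q_*$,
there is a continuum of solutions with $\mathcal S_0=\R^N$.

(ii) A closed set $F$ is polar if and only if $0$ is the only solution which
tends to $0$ weakly$^*$ in $\R^N\setminus F$ as $t\to0$.
\end{theorem}

In Section \ref{s2} we obtain a universal estimate of Li-Yau and
Aronson-B\'enilan type; for the equation without absorption see \cite{EV}.

\begin{theorem}\label{liyau}
Every nonnegative solution of (\ref{eq}) in $Q_T$ extends uniquely to
$Q_\infty$, and satisfies, in the sense of distributions,
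\begin{equation}
u_t+\frac u{(p-2)t}\ge\frac{|\nabla u|^p}u+\frac{q-p+1}{p-2}|\nabla u|^q,
\label{ly}
\end{equation}
where the right-hand side is $0$ on $\{u=0\}$.
\end{theorem}

The same section contains the key tool, a weighted comparison principle which
replaces the $L^1$ contraction (Proposition \ref{key}). Section \ref{s3} treats
the integrable solutions. In Section \ref{s4} we convert the gradient term into
an absorption of order zero, and deduce capacitary estimates. In Section
\ref{s5} we compare two solutions, first up to a scaling factor, which is then
reduced to $1$. The assumption $p>2$ is used in an essential way, and nothing
is claimed for $p=2$.

\section{Basic properties of the solutions}\label{s2}

We write $u(t)=u(\cdot,t)$. Space integrals without domain are over $\R^N$, and
$|\nu|$ is the total mass of $\nu$. Unless otherwise stated, $C,c>0$ depend
only on $N,p,q$, and $\asymp$ denotes a two-sided bound with such constants.

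\begin{notation}
We set
\[
\sigma=q-p+1\in(0,1),\qquad\gamma=\frac1{p-2},\qquad b=\frac{p-q}{2q-p},\qquad
d=N(p-2)+p,
\]
so that $s'=1+\sigma$, $\alpha s'=p-q$ and $b<1/(q-1)<\gamma$. We fix $\kappa$
with $\max\{1/(q-1),N/d\}<\kappa<\gamma$, and put $\mu=(1-\kappa(p-2))/p$; then
$0<N\mu<\kappa$. To a level $k$ and a time $t$ we associate
\begin{gather*}
\rho(k,t)=(k^{p-2}t)^{1/p},\qquad\beta(k,t)=(t^bk)^{(2q-p)/p},\\
g_0(k,t)=(k^2/t)^{1/p},\qquad g(k,t)=\min\{g_0(k,t),(k/t)^{1/q}\}.
\end{gather*}
\end{notation}

Here $\rho$ is the diffusion length, $\beta$ the relative strength of the
absorption, and $g$ the natural size of the gradient. We have $g=g_0$ if and
only if $k\le t^{-b}$, and
\begin{equation}
g_0=k/\rho,\qquad g_0^{p-1}=k\rho/t,\qquad g_0^q=k\beta/t,\qquad
g_0^\sigma=\beta/\rho.\label{id}
\end{equation}

\subsection{Weak solutions}

For $\theta\ge0$ we denote by $(E_\theta)$ the equation
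$u_t-\Delta_pu+\theta|\nabla u|^q=0$. A \emph{solution} is a nonnegative
continuous function with $\nabla u\in L^p_{loc}$, which satisfies the equation
in the sense of distributions. Sub- and supersolutions are defined similarly.
When no equation is named, we mean (\ref{eq}). Nonlinear test functions are
justified as usual by Steklov averages. If $\nabla u$ is locally bounded, which
is automatic for $\theta=0$, then $\nabla u$ is locally H\"older continuous,
with uniform estimates \cite{Di}, and $u$ is smooth in $\{\nabla u\ne0\}$. If
$u$ solves $(E_\theta)$ and $\lambda>0$, then
\[
u_\lambda(x,t)=\lambda u(x,\lambda^{p-2}t)\quad\text{solves }
(E_{\theta\lambda^{-\sigma}}).
\]

\begin{lemma}\label{cp}
In a bounded cylinder, let $u$ be a subsolution of $(E_\theta)$ and $v$ a
supersolution of $(E_{\theta'})$, with $0\le\theta'<\theta$. If
$\limsup(u-v)\le0$ on the parabolic boundary, then $u\le v$.
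\end{lemma}

\begin{proof}
Let $w=u-v-\e(1+t)$. We have
$\theta'|\nabla v|^q-\theta|\nabla u|^q\le C(\theta,\theta')|\nabla w|^q
\le\e+C_\e|\nabla w|^p$. The test function $e^{Kw^+}-1$, with $K$ large, gives
$w^+=0$.
\end{proof}

Let $f\ge0$ be Lipschitz with compact support. By \cite{BL,LV} there is a
solution $Sf$ in $Q_\infty$, continuous up to $t=0$, with datum $f$. It has a
bounded gradient, and compact support on bounded time intervals. Let $u$ be a
solution of (\ref{eq}) or of $(E_0)$, continuous up to $t=0$, with $u(0)\ge f$.
Lemma \ref{cp} gives $(Sf)_\lambda\le u$ for $\lambda<1$, hence $Sf\le u$.
Taking $u=Sf$, we find as in \cite{BC} that $t^\gamma Sf$ is nondecreasing
in $t$.

We call a solution \emph{approximable} if it is a locally uniform limit in
$Q_\infty$ of solutions $Sf$. We shall see that all solutions are approximable.

\subsection{Upper estimates}

\begin{proposition}\label{upper}
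Any approximable solution satisfies (\ref{ly}), and
\begin{align}
u(y,t)&\le Cu(x,2t)+C\min\{(|x-y|^p/t)^\gamma,(|x-y|^q/t)^{\frac1{q-1}}\},
\label{har}\\
u(y,t')&\le C\big(u(x,t)+t^{-b}+(|x-y|^q/t')^{\frac1{q-1}}\big)
\qquad(t'\ge t),\label{up}\\
|\nabla u(x,t)|&\le Cg(u(x,2t),t),\label{grad}\\
|u(x,t')-u(x,t)|&\le C(t'/t-1)^{1/2}u(x,8t)\qquad(t\le t'\le2t).\label{time}
\end{align}
Moreover, for any $k>0$,
\begin{equation}
u\le k\ \text{ in }B_{k/g(k,t)}(x)\times[t/2,t]\quad\Longrightarrow\quad
|\nabla u(x,t)|\le Cg(k,t).\label{loc}
\end{equation}
\end{proposition}

\begin{proof}
It is enough to consider $u=Sf$. In $\mathcal O=\{\nabla u\ne0\}$ we set
$n=\nabla u/|\nabla u|$,
\[
\mathsf A=|\nabla u|^{p-2}(I+(p-2)n\otimes n),\qquad
\LL\psi=\psi_t-\dv(\mathsf A\nabla\psi)+q|\nabla u|^{q-1}n\cdot\nabla\psi,
\]
so that $\LL u_t=\LL u_{x_i}=0$.\medskip

(i) Proof of (\ref{ly}). Let $\hat u=u+\e$, $F=|\nabla u|^p/\hat u$,
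$Z=F+\sigma\gamma|\nabla u|^q-u_t$, and
$H=(p-1)|\nabla u|^{p-2}D^2u\,n\cdot n$. By convexity $\LL|\nabla u|^q\le0$,
and we compute
\begin{gather*}
\LL u=(p-2)(Z-F),\qquad\mathsf A\nabla u\cdot\nabla F=pFH-(p-1)F^2,\\
\LL|\nabla u|^p=-p|\mathsf A^{1/2}D^2u\,\mathsf A^{1/2}|^2\le-pH^2.
\end{gather*}
Since $\LL(\hat uF)=\hat u\LL F+F\LL u-2\mathsf A\nabla u\cdot\nabla F$,
\[
\hat u\LL Z\le\hat u\LL F\le-p(H-F)^2-(p-2)F^2-F\LL u\le-(p-2)FZ.
\]
We know that $u_t\ge-\gamma u/t$, so
$tZ/\hat u\le\gamma+t(F+\sigma\gamma|\nabla u|^q)/\e$. Hence, if the supremum
of $tZ/\hat u$ on $\mathcal O\cap\{t\le t_1\}$ exceeds $\gamma$, it is attained
at a point of $\mathcal O$ with $t>0$. At this point
\[
0\le\hat uZ/t+\hat u\LL Z-Z\LL u\le\hat uZ/t-(p-2)Z^2,
\]
a contradiction. Letting $\e\to0$ we get (\ref{ly}) in $\mathcal O$. It holds in
$Q_\infty$, because $u_t+\gamma u/t$ is a nonnegative measure.\medskip

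(ii) By (\ref{ly}) and Young's inequality, for any $\xi\in\R^N$,
\[
u_t+\xi\cdot\nabla u+\gamma u/t\ge-C\min\{|\xi|^{p'}u^{1/(p-1)},|\xi|^{q'}\}.
\]
Integration along the segment from $(y,t)$ to $(x,2t)$ gives (\ref{har}). For
$A$ large, the function $P(y,t')=A(|y-x|^q/t')^{1/(q-1)}$ satisfies, with
$z=|y-x|/t'$,
\[
P_{t'}-\Delta_pP+\tfrac12|\nabla P|^q\ge z^{q'}-Cz^{\frac{p-q}{q-1}}/t'
\ge-Ct'^{-b-1}.
\]
Thus $Cu(x,t)+P+C((t/2)^{-b}-t'^{-b})$ is a supersolution of $(E_{1/2})$. It
lies above $u$ at time $t/2$ by (\ref{har}), and (\ref{up}) follows.\medskip

(iii) Proof of (\ref{loc}), by Bernstein's method. After scaling, $0\le u\le1$
in $B_1\times[1/2,1]$ and $\max\{1,\theta\}u_t=\Delta_pu-\theta|\nabla u|^q$
for some $\theta>0$. Let $\LL$ be the corresponding linearized operator and
$W=|\nabla u|$. Then $\LL u=-(p-2)\Delta_pu+(q-1)\theta W^q$ and
\[
\LL\log W\le-W^{p-4}|D^2u|^2+CW^{p-2}|\nabla\log W|^2.
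\]
Let $\zeta$ be a smooth cutoff vanishing on the parabolic boundary, and
$\psi(u)=\e\log(1+u)$. At a positive maximum of $\zeta We^{-\psi(u)}$ we have
$|\nabla\log W|\le\psi'W+C/\zeta$ and $\LL(\log W-\psi(u)+\log\zeta)\ge0$.
Absorbing the terms which are linear in $|D^2u|$, we get
\[
-\big((p-1)\psi''+C\psi'^2\big)W^p+(q-1)\psi'\theta W^q
\le C\big((1+\theta)\zeta^{-1}+W^{p-2}\zeta^{-2}+\theta W^{q-1}\zeta^{-1}\big).
\]
For $\e$ small this gives $\zeta W\le C$, hence (\ref{loc}). With (\ref{har})
and the monotonicity of $t^\gamma u$ we deduce (\ref{grad}).\medskip

(iv) Let $k>u(x,8t)$, $g=g(k,t)$ and $R=k/g$. By (\ref{har}) and (\ref{grad}),
$|\nabla u|\le Cg$ in $B_R(x)\times[t,2t]$. We test the equation with a
mollifier of radius $\e R$. Since $g^{p-1}\le kR/t$ and $g^q\le k/t$, we find
$|u(x,t')-u(x,t)|\le Ck(\e+(t'/t-1)/\e)$ for $\e\le1$, whence (\ref{time}).
\end{proof}

In particular, a locally bounded sequence of approximable solutions has a
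subsequence which converges locally uniformly, together with the gradients, to
an approximable solution.

\subsection{Lower estimates}

\begin{lemma}\label{lower}
Let $u$ be approximable.

(i) If $0<k\le\min\{u(x,t),t^{-b}\}$ and $\ell\ge2$, then
$u(y,\ell t)\ge ck\ell^{-\kappa}$ for $|y-x|\le c\ell^\mu\rho(k,t)$.

(ii) If $u(\tau)\ge k$ in $B_R(x)$, then
$u(x,\tau+t)\ge c\min\{k,(R^q/t)^{1/(q-1)},(R^p/t)^\gamma\}$.
\end{lemma}

\begin{proof}
For a suitable $c_0<1$, the profile
$\mathcal B(y)=c_0(1-|y|^{p'})_+^{(p-1)/(p-2)}$ satisfies
$|\nabla\mathcal B|^{p-2}\nabla\mathcal B=-\mu y\mathcal B$. Hence
$|\nabla\mathcal B|^q\le C\mathcal B$ and $-\Delta_p\mathcal B\le C\mathcal B$.

(i) By (\ref{har}), $u(2t)\ge ck$ in $B_{c\rho(k,t)}(x)$. For $t'=\ell t$, let
$v(y,t')=\e k\ell^{-\kappa}\mathcal B\big((y-x)/(\ell^\mu\rho(\e k,t))\big)$.
Then $t'(v_{t'}-\Delta_pv)=-(\kappa-N\mu)v$, and
$t'|\nabla v|^q\le C\beta(\e k,t)v$ because $\kappa>b$. For $\e$ small, $v$ is a
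subsolution of $(E_2)$, below $u$ at time $2t$.

(ii) If $k'$ is the minimum in the statement,
$k'e^{-C(t'-\tau)/t}\mathcal B((y-x)/R)$ is a subsolution of $(E_2)$ for
$t'\ge\tau$.
\end{proof}

\subsection{A weighted comparison principle}

Suppose that $v$ has a weaker absorption than $u$. This helps to prove $u\le v$,
but only where the gradients do not vanish. The functional below produces a
gain at the critical points too.

\begin{proposition}\label{key}
There is $\e_0>0$, and for any $C_0\ge1$ and $\theta_0<1$ there is $\delta\in
(0,1)$, with the following property. Let $u$ solve (\ref{eq}) and $v$ solve
$(E_\theta)$ in $Q_{t_1}$, with $\theta\le\theta_0$. Let $A>0$ and
$\Sigma\ge|x|$ be locally Lipschitz in $Q_{t_1}$. Assume that $V=v+A$ has
polynomial growth in $x$, locally uniformly in $t$, and that
\begin{gather}
u-v\le\delta V,\qquad tA_t\ge-\e_0V,\qquad
|\nabla v|+|\nabla A|\le C_0g(V,t),\label{h1}\\
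|\nabla\Sigma|\le C_0g(V,t)^\sigma,\qquad|t\Sigma_t|\le C_0\beta(V,t),
\label{h2}\\
\lim_{t\to0}\int\min\{(u-v)^+,t^{-b}\}e^{-\Sigma}dx=0.\label{h3}
\end{gather}
Then $u\le v$ in $Q_{t_1}$.
\end{proposition}

\begin{proof}
(i) The functional. Let $g=g(V,t)$ and $\Pi=\beta(V,t)+\beta(V,t)^{p/q}$.
Considering separately $V\le t^{-b}$ and $V\ge t^{-b}$, we see that
\begin{equation}
\frac\Pi V\asymp g^{q-p},\qquad\frac\Pi t\asymp(1+\Pi)\frac{g^q}V.\label{Pi}
\end{equation}
Let $w=u-v$, $\iota=(p-2)/q\in(0,1)$, and for $K\ge1$,
\[
\Phi(w,V,t)=\int_0^{w^+}e^{E(\omega,V,t)}d\omega,\qquad
E(\omega,V,t)=K\Pi\Big(\frac12\Big(\frac\omega{\delta V}\Big)^\iota-1\Big).
\]
For $0<\omega\le\delta V$ we have
\[
E\le-K\Pi/2,\qquad tE_t\le-cK\Pi,\qquad E_V<0,\qquad
V|E_V|+V^2|E_{VV}|\le CK\Pi.
\]
Thus we can fix $\e_0$ small, and then $K=K(C_0)$ large, so that
\begin{equation}
\Phi_t+\Phi_VA_t-\Phi\Sigma_t\le-\Pi\Phi/t.\label{gain}
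\end{equation}
From now on the constants may depend on $C_0$ and $\theta_0$, but not on
$\delta$. On $\{w>0\}$ we set
\[
z=\frac w{\delta V}\le1,\quad P=\frac{z^{\iota-1}}\delta\ge1,\quad
n=\frac{(1+\Pi)\Phi}{V\Phi_w},\quad y=\frac{|\nabla u|+|\nabla v|}g,\quad
\xi=\frac{|\nabla w|}g\le y.
\]
We have
$\Phi/\Phi_w=w\int_0^1\exp(-\frac K2\Pi z^\iota(1-r^\iota))\,dr\asymp
w/(1+\Pi z^\iota)$, therefore
\begin{equation}
c\,\delta z\le n\le C\delta.\label{n}
\end{equation}
By (\ref{Pi}),
\begin{equation}
\begin{gathered}
\Pi\Phi/t\asymp ng^q\Phi_w,\qquad\Phi_{ww}\asymp Pg^{q-p}\Phi_w,\\
|\Phi_{wV}|\le Cg^{q-p}\Phi_w,\qquad|\Phi_V|\le Cn\Phi_w,\qquad
|\Phi_{VV}|\le Cng^{q-p}\Phi_w.
\end{gathered}\label{der}
\end{equation}

(ii) Its derivative. Let $F_v=|\nabla v|^{p-2}\nabla v$ and
$F=|\nabla u|^{p-2}\nabla u-F_v$. The equations and (\ref{gain}) give
$\frac d{dt}\int\Phi e^{-\Sigma}\le\int_{\{w>0\}}\mathcal De^{-\Sigma}$, where
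\begin{align*}
\mathcal D={}&-F\cdot(\Phi_{ww}\nabla w+\Phi_{wV}\nabla V-\Phi_w\nabla\Sigma)
+\Phi_w(\theta|\nabla v|^q-|\nabla u|^q)\\
&-F_v\cdot(\Phi_{wV}\nabla w+\Phi_{VV}\nabla V-\Phi_V\nabla\Sigma)
-\theta\Phi_V|\nabla v|^q-\Pi\Phi/t.
\end{align*}
To justify this, insert in the definition of $\Phi$ a smooth nondecreasing
factor $\chi_j(\omega)\uparrow1$ which vanishes near $0$. The extra term
$-\chi_j'e^EF\cdot\nabla w$ is nonpositive. A cutoff in $x$ can be removed,
because $u$, and hence the local $L^p$ norms of $\nabla u$, grow polynomially.
Now
\[
F\cdot\nabla w\ge cg^py^{p-2}\xi^2,\qquad|F|\le Cg^{p-1}y^{p-2}\xi,\qquad
\theta|\nabla v|^q-|\nabla u|^q\le g^q(C\xi^q-cy^q).
\]
With (\ref{h1}), (\ref{h2}) and (\ref{der}) we obtain
\[
\frac{\mathcal D}{g^q\Phi_w}\le-c\,(Py^{p-2}\xi^2+y^q+n)
+C(\xi^q+y^{p-2}\xi+ny^{p-1}).
\]
By Young's inequality, with the same $c$,
\begin{gather*}
C\xi^q\le\tfrac c2P\xi^p+C'P^{-\frac q{p-q}},\qquad
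Cny^{p-1}\le\tfrac c2n+C'ny^q,\\
Cy^{p-2}\xi\le\tfrac c2Py^{p-2}\xi^2+\tfrac c2y^q+C'P^{-\frac q{q-p+2}}.
\end{gather*}
Since $p-q<q-p+2=q(1-\iota)$, both negative powers of $P$ are at most
$\delta^{1/(1-\iota)}z$. In view of (\ref{n}), $\mathcal D\le0$ for $\delta$
small. So $\int\Phi e^{-\Sigma}$ is nonincreasing. As
$\Phi\le w^+e^{-\Pi/2}\le C\min\{w^+,t^{-b}\}$, it vanishes by (\ref{h3}).
\end{proof}

\subsection{Solutions without growth conditions}

\begin{proof}[Proof of Theorem \ref{liyau}]
Let $0<\tau<T'<T$, and let $k$ bound $u$ in $\overline B_1\times[\tau/2,T']$. In
$\{1<r=|x|<j\}$ consider
\[
\Psi=k+Mr^{q'}(t-\tau/2)^{-1/(q-1)}+M(j-r)^{-(p-q)/\sigma}.
\]
We have $-\Psi_t\le CM^{1-q}\Psi_r^q$ and
$\Psi_{rr}+\Psi_r\le C(T')M^{-\sigma}\Psi_r^{1+\sigma}$. So $\Psi$ is a
supersolution of $(E_{1/2})$ for some $M$ independent of $j$. Letting
$j\to\infty$ we get $u=O(1+|x|^{q'})$ for $t\in[\tau,T']$.

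Take Lipschitz compactly supported functions $f_j\uparrow u(\tau)$. Then
$Sf_j\le u(\tau+\cdot)$. By (\ref{up}), $Sf_j$ increases to an approximable
solution $v\le A_1(1+|x|^{q'})$ in $Q_\infty$, for some $A_1\ge1$. It is
continuous up to $t=0$, with $v(0)=u(\tau)$.

Fix $\lambda\in(1,2)$. Suppose that $u(\tau+t_0)\le v_\lambda(t_0)$, which is
true for $t_0=0$. We apply Proposition \ref{key} to $u(\tau+t_0+\cdot)$ and
$v_\lambda(t_0+\cdot)$, with $\Sigma=|x|$ and $A=A_0(1+|x|^{q'})$, $A_0\ge A_1$.
By (\ref{grad}), $|\nabla v_\lambda(t_0+t)|\le Cg(A,t)$, and we take $C_0=C+1$.
This fixes $\delta$. We choose $A_0$ so that $u\le\delta A$ on $[\tau,T']$.
Since $g(A,t)\ge A^{1/q}t^{-1/p}$ for $t\le1$, we can then choose $t_1$,
independent of $t_0$, so that $1+|\nabla A|\le g(A,t)$ for $t\le t_1$. In
finitely many steps we get $u(\tau+t)\le v_\lambda(t)$ for $t\le T'-\tau$.
Letting $\lambda\to1$, we find $u(\tau+\cdot)=v$. Hence $u$ has a unique
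extension, which is approximable, as one sees by letting $\tau\to0$.
\end{proof}

From now on all solutions are defined in $Q_\infty$ and satisfy the above
estimates. In particular $u_\lambda$ is nondecreasing in $\lambda$. The proof
also shows that two solutions which are ordered at some time remain ordered.

\section{Integrable solutions}\label{s3}

\subsection{The equation without absorption}

We recall some results of \cite{DH}, see also \cite[Chapter XI]{Di}. For
$\nu=f\,dx$ with $0\le f\in L^1$, there is a unique solution $h$ of $(E_0)$
taking the datum $f$ in $L^1_{loc}$. Mass is conserved, and $f\mapsto h(t)$ is
an order preserving contraction of $L^1$. For $x\in\R^N$ and $r>0$, let
$M_r=\sup_{r'\ge r}r'^{-N-p\gamma}\nu(B_{r'}(x))$. For $t\le cM_r^{2-p}$,
\begin{equation}
\sup_{B_r(x)}h(t)\le Ct^{-N/d}r^{p\gamma}M_r^{p/d},\qquad
\int_0^t\!\!\int_{B_r(x)}|\nabla h|^{p-1}\le C(r)t^{1/d}M_r^{1+(p-2)/d}.
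\label{dh}
\end{equation}
In particular $h\le C|\nu|^{p/d}t^{-N/d}$. By Esteban and V\'azquez \cite{EV},
\begin{equation}
th_t\ge-(N/d)\,h.\label{ev}
\end{equation}
Finally, the proof of (\ref{grad}) applies to $(E_0)$ and gives
$|\nabla h(x,t)|\le Cg_0(h(x,2t),t)$.

Let $v$ be an integrable solution of (\ref{eq}) or of $(E_0)$, with mass at
most $M$. Then $v(\tau+\cdot)$ lies below the solution of $(E_0)$ with datum
$v(\tau)$, so $v\le CM^{p/d}t^{-N/d}$. By the gradient bound and (\ref{id}),
\begin{equation}
\int|\nabla v(t)|^{p-1}\le CM^{1+(p-2)/d}t^{1/d-1}.\label{flux}
\end{equation}
Consequently the mass lost between two times equals the absorbed mass, and
$v(t)$ converges narrowly to a finite measure $\nu$ as $t\to0$. This is the
trace of $v$. For $(E_0)$, the estimates (\ref{dh}) and (\ref{ev}) remain true
with this $\nu$: apply them to $v(\tau+\cdot)$ and let $\tau\to0$.

The next result is classical for $L^1$ data and for Dirac masses \cite{DH,KV}.
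In its proof we compare one solution with all the rescalings of the other.
Multiples of a solution are used in a related way in the recent works
\cite{R1,R2} on the elliptic equation.

\begin{proposition}\label{widder}
Two integrable solutions $h,h'$ of $(E_0)$ with the same trace $\nu$ coincide.
\end{proposition}

\begin{proof}
(i) Blow-up. For $\lambda>0$, $z=\max\{h,h'_\lambda\}$ is a subsolution. By
(\ref{flux}), $D_\lambda=\Delta_pz-z_t$ is a finite measure on $Q_1$, and $z$
has a trace $f_\lambda\nu$, with $f_\lambda\le1+\lambda$. It suffices to prove
$f_1=1$ $\nu$-a.e., since then $\int\max\{h,h'\}\le\int h=\int h'$.

By Besicovitch's theorem, $\nu$-a.e.\ point $x_0$ is a Lebesgue point of $f_1$
with respect to $\nu$, and satisfies, for every rational $\lambda$,
\[
\liminf_{r\to0}\frac{\nu(B_r(x_0))}{r^N}>0,\qquad
\lim_{\e\to0}\limsup_{r\to0}
\frac{D_\lambda(B_r(x_0)\times(0,\e))}{\nu(B_r(x_0))}=0.
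\]
Since $\psi(r)=r^{-N-1}\nu(B_r(x_0))\to\infty$ as $r\to0$, there are $r_j\to0$
with $\psi\le2\psi(r_j)$ on $[r_j,\infty)$. Let $k_j=r_j\psi(r_j)$ and
$t_j=r_j^pk_j^{2-p}$; then $t_j\to0$. The solutions
$k_j^{-1}h(x_0+r_jx,t_jt)$ have traces $\nu_j$ with $\nu_j(B_1)=1$ and
$\nu_j(B_R)\le2R^{N+1}$ for $R\ge1$, and likewise for $h'$. As $p\gamma>1$,
(\ref{dh}) applies uniformly on every bounded cylinder. Along a subsequence we
get solutions $H,H'$ of $(E_0)$ in $Q_\infty$ which satisfy (\ref{ev}) and have
the same weak$^*$ limit $\nu_\infty\ne0$ at $t=0$. The rescaled measures
$D_\lambda$ tend to $0$ on bounded cylinders. Thus $\max\{H,H'\}$ has the
initial value $f_1(x_0)\nu_\infty$, and $\max\{H,H'_\lambda\}$ solves $(E_0)$
for rational $\lambda$, hence for all $\lambda>0$.\medskip

(ii) Rigidity. Solutions are $C^1$ in $x$, so $\nabla H=\nabla H'_\lambda$
wherever $H=H'_\lambda$. The positivity sets of $H(t)$ and $H'(t)$ increase
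with $t$, and exhaust $\R^N$ by comparison with a Barenblatt solution. So
$\Omega=\{H>0\}$ and the sets $\{H'_\lambda>0\}$ are connected. By (\ref{ev}),
$\lambda^{-p/d}H'_\lambda$ is nondecreasing in $\lambda$. Therefore the
relation $H=H'_\Lambda$ defines a continuous function $\Lambda>0$ on $\Omega$,
and
\[
|1-(\lambda/\Lambda)^{p/d}|\,H\le|H-H'_\lambda|\qquad\text{for all }\lambda>0.
\]
Taking $\lambda=\Lambda(x_1,t_1)$ we get $\nabla\Lambda(x_1,t_1)=0$. Thus
$\Lambda=\Lambda(t)$ in a small cylinder around $(x_1,t_1)$. There
$H-H'_\lambda$ has a constant sign at each time. For a cutoff $\zeta(x)$, the
equation gives $\frac d{dt}\int(H-H'_\lambda)\zeta=0$ at $t=t_1$, and so
$\Lambda'(t_1)=0$. Hence $\Lambda$ is constant. Then $\Omega$ is open and closed
in $\{H'_\Lambda>0\}$, so $H=H'_\Lambda$ everywhere. The initial values give
$\Lambda=1$, and $f_1(x_0)=1$.
\end{proof}

By compactness, (\ref{flux}) and Proposition \ref{widder}, every finite measure
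$\nu$ is the trace of exactly one integrable solution $h_\nu$ of $(E_0)$, and
$h_{\nu_j}\to h_\nu$ locally uniformly if $\nu_j\to\nu$ narrowly. By
mollification, $\int(h_\nu-h_{\nu'})^+(t)\le|(\nu-\nu')^+|$. An integrable
solution $v$ of (\ref{eq}) with trace $\nu$ satisfies
\begin{equation}
v\le h_\nu,\qquad\int(h_\nu-v)(t)=\int_0^t\!\!\int|\nabla v|^q\to0
\quad\text{as }t\to0.\label{mass}
\end{equation}

\subsection{Measures of finite energy}

We equip $\R^N\times(0,\infty)$ with the measure $dx\,dr/r$, and set
\[
\K\nu(x,r)=r^{\alpha-N}\int e^{-|x-y|/r}d\nu(y),\qquad
\E_R(\nu)=\int_0^R\!\!\int(\K\nu)^{s'}dx\frac{dr}r.
\]
The adjoint operator is $\K^*f(x)=\int_0^\infty\Gamma(x,r)\,dr/r$, where
\begin{equation}
\Gamma(x,r)=r^{\alpha-N}\int e^{-|x-y|/r}f(y,r)\,dy.\label{Gam}
\end{equation}
We write $\|f\|$ for the norm in $L^s(dx\,dr/r)$. Let $\F$ be the set of finite,
compactly supported measures with $\E_1(\nu)<\infty$. By Wolff's inequality,
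$\E_1(\nu)$ is comparable to $\|G_\alpha*\nu\|_{s'}^{s'}$, where $G_\alpha$ is
the Bessel kernel. The general theory of capacities
\cite[Chapters 2, 4, 6]{AH} then gives the following facts.\medskip

(C1) $C_{\alpha,s}(E)$ is comparable to the infimum of $\|f\|^s$ over the
$f\ge0$ supported in $\{r\le1\}$ with $\K^*f\ge1$ on $E$. For any $f\in L^s$
supported in $\{r\le1\}$, $\K^*f$ is quasi-continuous, and
$\|\K^*f\|_{L^s(\R^N)}\le C\|f\|$.

(C2) The measures of $\F$ are diffuse, and every nonpolar Borel set contains
the support of a nonzero element of $\F$.

(C3) Every finite diffuse measure is the limit of a nondecreasing sequence of
$\F$, see \cite{FP,BP}.

\begin{lemma}\label{energy}
Let $\nu$ be a finite measure and $R(t)=C(t|\nu|^{p-2})^{1/d}$, with $C$ large.
Then $h_\nu(t)$ is supported in the $R(t)$-neighbourhood of the support of
$\nu$, and for $\tau\ge0$,
\begin{equation}
\int_0^t\!\!\int g_0(h_\nu(\tau+2t'),t')^q\,dx\,dt'\le C\E_{R(t+\tau)}(\nu),
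\qquad\int_{\{h_\nu(t)>t^{-b}\}}h_\nu(t)\le C\E_{R(t)}(\nu).\label{en}
\end{equation}
Hence, by (\ref{grad}), any solution $v\le h_\nu(\tau+\cdot)$ of (\ref{eq})
satisfies
\begin{equation}
\int_0^t\!\!\int|\nabla v|^q\le C\E_{R(t+\tau)}(\nu).\label{abs}
\end{equation}
\end{lemma}

\begin{proof}
Write $h_\nu(x,t)=(r_0^p/t)^\gamma$. If $r_0>0$, (\ref{dh}) forces
$M_{r_0}\ge ct^{-\gamma}$. So there is $r_1\ge r_0$ with
$\nu(B_{r_1}(x))\ge cr_1^N(r_1^p/t)^\gamma$. Then
$r_1\le C(t|\nu|^{p-2})^{1/d}$, which gives the assertion on the support. Let
$k_r=r^{-\alpha}\K\nu(x,r)$ and $t_r=r^pk_r^{2-p}$. We have $t\ge ct_r$ for
$r\in[r_1,2r_1]$, so
\[
g_0(h_\nu(x,t),t)^q=(r_0^2/t)^{q\gamma}
\le C\int_0^{R(t)}(r^2/t)^{q\gamma}\,\mathbf 1_{\{t\ge ct_r\}}\frac{dr}r.
\]
As $q\gamma>1$,
$\int_{ct_r}^\infty(r^2/t)^{q\gamma}dt=Ck_r^{1+\sigma}r^{p-q}=C(\K\nu)^{s'}$.
Thus $e(t)=\int g_0(h_\nu(t),t)^q$ satisfies $\int_0^te\le C\E_{R(t)}(\nu)$.
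Moreover $e(t)\le Ce(t')$ for $t\le t'\le4t$, by (\ref{ev}). Since $q<p$, the
first integral in (\ref{en}) is at most $C\int_0^{4(t+\tau)}e$. The second one
is at most $te(t)\le C\int_0^{2t}e$. It remains to enlarge the constant in
$R(t)$.
\end{proof}

For any solution $u$ we define
\[
I(u)=\Big\{\nu\in\F:\ \lim_{t\to0}\int(h_\nu-u)^+(t)=0\Big\}.
\]

\begin{lemma}\label{I}
(i) Every $\nu\in\F$ is the trace of an integrable solution. It belongs to
$I(u)$ if and only if it is the trace of an integrable solution $v\le u$.

(ii) If $\nu,\nu'\in I(u)$, then every measure $\nu''\le\sup(\nu,\nu')$ belongs
to $I(u)$.

(iii) If $u$ is integrable with trace $\nu_0$, then
$I(u)=\{\nu\in\F:\nu\le\nu_0\}$.
\end{lemma}

\begin{proof}
(i) Let $\nu\in I(u)$ and $v^\tau=S(\min\{h_\nu,u\}(\tau))$. Then
$v^\tau\le\min\{h_\nu,u\}(\tau+\cdot)$. Along a sequence $\tau\to0$ we obtain a
solution $v\le\min\{h_\nu,u\}$, with $\int v(t)\ge|\nu|-C\E_{R(t)}(\nu)$ by
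(\ref{abs}). So its trace is $\nu$. The same construction with $u=\infty$ gives
the first assertion. The converse follows from (\ref{mass}).

(ii) We have $\max\{h_\nu,h_{\nu'}\}\le h_{\sup(\nu,\nu')}$. The difference
tends to $0$ in $L^1$ as $t\to0$, because
$\liminf\int(h_\nu-h_{\nu'})^+\ge|(\nu-\nu')^+|$. This gives (ii). Finally (iii)
follows from (i) and (\ref{mass}).
\end{proof}

\section{Capacitary estimates}\label{s4}

\subsection{Truncation and envelopes}

For a small $\eta>0$ let
\[
\Theta(z)=\int_0^z\exp\big(-\eta(\xi^{(2q-p)/q}-1)^+\big)\,d\xi.
\]
This function is concave and bounded, and $\Theta(z)=z$ for $z\le1$. Given a
solution $u$, we evaluate $\Theta$ and its derivatives at $t^bu$, and set
\begin{gather*}
\tu=t^{-b}\Theta,\qquad J=\Theta'|\nabla u|^{p-2}\nabla u,\\
\mathcal A=\dv J-\tu_t
=\Theta'|\nabla u|^q+t^b\Theta''|\nabla u|^p+bt^{-b-1}(\Theta-t^bu\,\Theta').
\end{gather*}
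Where $u>t^{-b}$, (\ref{up}) and (\ref{grad}) give $|\nabla u|^q\le Cu/t$, hence
$t^b|\Theta''||\nabla u|^{p-q}\le C\eta\Theta'$. We fix $\eta$ with
$C\eta\le1/2$. Any smaller value would do, with other constants. Then
$\min\{u,t^{-b}\}\le\tu\le\min\{u,Ct^{-b}\}$. The same two estimates, and the
fast decay of $\Theta'$, give $\Theta'|\nabla u|^q\le Cg_0(\tu(2t),t)^q$. Thus
\begin{equation}
\mathcal A\ge\tfrac12|J|^{\frac q{p-1}},\qquad
|\nabla\tu|+|J|^{\frac1{p-1}}+\mathcal A^{\frac1q}\le Cg_0(\tu(2t),t).
\label{t1}
\end{equation}
Since $\tu_t+\gamma\tu/t\ge\Theta'(u_t+\gamma u/t)$, (\ref{ly}) and Lemma
\ref{lower}(i) yield
\begin{equation}
|J|^{p'}/\tu\le C(\tu_t+\gamma\tu/t),\qquad
\tu(t)\le C\ell^\kappa\tu(\ell t)\quad(\ell\ge1).\label{t2}
\end{equation}

Near a free boundary the gradient is not controlled by the value of $u$ at the
same point. For this reason we call \emph{envelope} of $u$, in a cylinder
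$\omega\times(0,t_0]$, a locally Lipschitz function $U>0$ such that
\[
\tu\le CU,\qquad U\le Ct^{-b},\qquad tU_t\ge-\tu,\qquad
|\nabla U|+|\nabla\tu|+|J|^{\frac1{p-1}}\le Cg_0(U,t).
\]
If $u\not\equiv0$, an envelope in $Q_\infty$ is given by
\[
U_u(x,t)=\int_1^\infty\tu(x,\ell t)\,\ell^{-5/4}d\ell.
\]
Indeed $U_u>0$ by Lemma \ref{lower}(i), $t\partial_tU_u=U_u/4-\tu$, and for
$\ell\ge1$,
\begin{equation}
\begin{gathered}
c\,\ell^{-\kappa}U_u(t)\le U_u(\ell t)\le\ell^{1/4}U_u(t),\qquad
\tu(\ell t)\le C\ell^{1/4}U_u(t),\\
g_0(U_u(\ell t),\ell t)\le\ell^{-1/(2p)}g_0(U_u(t),t).
\end{gathered}\label{U}
\end{equation}
The gradient bounds then follow from (\ref{t1}).

\subsection{Test functions}

We extend a potential $\K^*f$ to positive times, in a way adapted to the
nonlinear diffusion. Let $f\ge0$ be supported in $\{r\le R\}$, with
$\|f\|<\infty$. With $\Gamma$ as in (\ref{Gam}), we set
\[
\Sigma_f(x,t)=\int_0^R\min\{\Gamma(x,r),\Gamma_*(r,t)\}\frac{dr}r,\qquad
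\Gamma_*(r,t)=\beta((r^p/t)^\gamma,t)=(r^{2q-p}t^{-\sigma})^\gamma.
\]
Note that $(2q-p)\gamma>1$ and $|\nabla\Gamma|\le\Gamma/r$. Thus $\Sigma_f$ is
locally Lipschitz for $t>0$. It increases to $\K^*f$ as $t$ decreases to $0$.

\begin{lemma}\label{ext}
There holds $\displaystyle\int_0^\infty\!\!\int\big(|\nabla\Sigma_f|^{q/\sigma}
+(t^{1/2}|\partial_t\Sigma_f|)^{2+2b}\big)\le C\|f\|^s$.
\end{lemma}

\begin{proof}
Fix $x$. Define $t_r$ by $\Gamma(x,r)=\Gamma_*(r,t_r)$. By (\ref{id}),
\begin{equation}
t_r(\Gamma/r)^{q/\sigma}=t_r^{-b}\Gamma^{2+2b}=(r^{-\alpha}\Gamma)^s.
\label{tr}
\end{equation}
If $\psi$ is a multiple of a fixed positive power of $r$ and $a\ge1$, then
$(\int_E\psi\,dr/r)^a\le C\int_E\psi^adr/r$ for every measurable set $E$, by
rearrangement. We apply this on the sets $\{r:2^jt\le t_r<2^{j+1}t\}$, $j\ge0$,
where $\Gamma/r\asymp\Gamma_*(r,2^jt)/r$, and use H\"older's inequality in $j$.
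We apply it also to $\Gamma_*(\cdot,t)$ on $\{t_r<t\}$. This gives
\[
|\nabla\Sigma_f|^{\frac q\sigma}\le C\int_{\{t_r\ge t\}}
\Big(\frac{t_r}t\Big)^{\frac12}\Big(\frac\Gamma r\Big)^{\frac q\sigma}
\frac{dr}r,\qquad
(t^{\frac12}|\partial_t\Sigma_f|)^{2+2b}\le\frac C{t^{1+b}}
\int_{\{t_r<t\}}\Gamma^{2+2b}\frac{dr}r.
\]
We integrate in $t$ and use (\ref{tr}). We conclude by Young's inequality for
convolutions.
\end{proof}

We fix an exponent $m\ge\max\{q/\sigma,\,2+2b,\,p,\,2N,\,2\kappa/\mu\}$, and put
$\phi_f=(1-\Sigma_f)_+^m$. This function is nondecreasing in $t$.

\begin{proposition}\label{cap}
Let $u$ be a solution, continuous up to $t=0$. Let $U$ be an envelope in
$\omega\times(0,t_0]$, and $\mathsf g=g_0(U,t)$. Let $0\le\zeta\le1$ be
Lipschitz with compact support in $\omega$. There is $\e_1=\e_1(N,p,q)$ such
that, for $0<\e\le\e_1$ and $t\le t_0$,
\begin{multline}
\int(\tu\zeta\phi_f)(t)+c\e\int_0^t\!\!\int\mathsf g^q\zeta\phi_f
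\le\int_{\{\K^*f<1\}}u(0)\zeta+C\e t\int(\mathsf g^q\zeta\phi_f)(t)\\
+C_\e\|f\|^s+\int_0^t\!\!\int|J||\nabla\zeta|\phi_f.\label{ci}
\end{multline}
\end{proposition}

\begin{proof}
Let $\bar u=\tu+\e_2U$ with $\e_2=(p-q)/(4q)$, $\bar\beta=\beta(\bar u,t)$ and
$\psi=\bar u\bar\beta=\bar u^{2q/p}t^{1-q/p}$. Then $\bar\beta\le C$,
$|\nabla\bar\beta|\le C\mathsf g^\sigma$ and $\psi\asymp t\mathsf g^q$. Since
$tU_t\ge-\bar u$,
\[
\psi_t\ge\frac{2q}p\bar\beta\,\tu_t+\frac{p-q}{2p}\,\frac\psi t.
\]
Let $Z=\tu-\e\psi$ and $a=1-2q\e\bar\beta/p$, which lies in $[1/2,1]$ for $\e$
small. By (\ref{t1}),
\[
Z_t-\dv(aJ)\le C\e|J|\mathsf g^\sigma-\tfrac14|J|^{\frac q{p-1}}-c\e\mathsf g^q
\le(C\e^{q/\sigma}-c\e)\mathsf g^q\le-\tfrac c2\e\mathsf g^q.
\]
We multiply by $\zeta\phi_f$ and integrate. We have
$|J|\le C\mathsf g^{p-1}$ and $|Z|\le CU=Ct^{1/2}\mathsf g^{p/2}$. The
conjugates of $q/(p-1)$ and $2q/p$ are $q/\sigma$ and $2+2b$. Hence
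\[
|J||\nabla\phi_f|+|Z||\partial_t\phi_f|\le\tfrac c4\e\mathsf g^q\phi_f
+C_\e\big(|\nabla\Sigma_f|^{q/\sigma}
+(t^{1/2}|\partial_t\Sigma_f|)^{2+2b}\big).
\]
As $Z\le u$, (\ref{ci}) follows from Lemma \ref{ext}.
\end{proof}

\subsection{Consequences for the traces}

\begin{proposition}\label{diffuse}
The trace $\nu$ of an integrable solution $v$ is diffuse.
\end{proposition}

\begin{proof}
We can suppose $v\not\equiv0$. Let $K$ be compact and polar. By (C1) there are
functions $f$ of arbitrarily small norm, with $\K^*f\ge1$ on an open set
containing $K$. We apply (\ref{ci}) to $v(\tau+\cdot)$, use (\ref{flux}), and
let $\tau\to0$, then $\|f\|\to0$, then $\e\to0$. We get
\[
\int\tilde v(t)\zeta\le\nu(\R^N\setminus K)
+C|\nu|^{1+(p-2)/d}t^{1/d}\|\nabla\zeta\|_\infty.
\]
Letting $\zeta\uparrow1$ gives $\int\tilde v(t)\le\nu(\R^N\setminus K)$. This
holds for every small $\eta$, so $\int v(t)\le\nu(\R^N\setminus K)$. As $t\to0$
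we find $\nu(K)=0$.
\end{proof}

By (C3), (\ref{mass}) and Lemma \ref{I}, we deduce that for any solution $u$,
\begin{equation}
\Tr u\,(E)=\sup\{\nu(E):\nu\in I(u)\}.\label{Tr}
\end{equation}
Since $I(u)$ is directed, $\Tr u$ is a diffuse measure.

\begin{proposition}\label{mono}
Let $(u_j)$ be a nondecreasing sequence of integrable solutions with traces
$\nu_j$. Let $O$ be a nonpolar quasi-open Borel set with
$M=\sup_j\nu_j(O)<\infty$. Then $u=\lim u_j$ is a solution, and
$\Tr u\,(O)\le M$.
\end{proposition}

\begin{proof}
We can suppose $u_j\not\equiv0$. Let $\nu\in\F$, $\nu\ne0$, have its support $K$
in $O$. Let $f\ge0$ be supported in $\{r\le1\}$, and $h=h_\nu(\tau+\cdot)$,
$0<\tau\le1$. Then
\[
\int h_\nu(\tau)\K^*f\le\int h(1)\K^*f
+\int_0^1\!\!\int\big(h|\partial_t\Sigma_f|
+|\nabla h|^{p-1}|\nabla\Sigma_f|\big).
\]
By H\"older's inequality, (\ref{en}) and Lemma \ref{ext}, the right-hand side
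tends to $0$ with $\|f\|$, uniformly in $\tau$.

Let $0<\delta<|\nu|$. We can therefore choose an open set $G$ with $O\cup G$
open, and $f$, such that $\K^*f\ge1$ on $G$, $\|f\|^s\le\delta$, and
$m\int h_\nu(\tau)\K^*f\le\delta$ for $\tau\le1$. Let $\zeta=\xi^m$, where
$\xi\in C_c^1(O\cup G)$, $0\le\xi\le1$ and $\xi=1$ on $K$. Since
$\phi_f\ge1-m\K^*f$, the second estimate in (\ref{en}) gives
\begin{equation}
\liminf_{t\to0}\int\min\{h_\nu,t^{-b}\}\zeta\phi_f\ge|\nu|-\delta>0.
\label{pos}
\end{equation}
We apply (\ref{ci}) to $u_j(\tau+\cdot)$ with $\e=\e_1$, absorb its last term by
Young's inequality, and let $\tau\to0$. The compact set
$\operatorname{supp}\zeta\setminus G$ lies in $O$. So, with
$\mathsf g_j=g_0(U_{u_j},t)$,
\begin{equation}
\int(\tu_j\zeta\phi_f)(t)+c\int_0^t\!\!\int\mathsf g_j^q\zeta\phi_f
\le M+C\delta+C(\xi)t+Ct\int(\mathsf g_j^q\zeta\phi_f)(t).\label{cj}
\end{equation}
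For $t=1$ the right-hand side is bounded in $j$. If $u(x_0,t_0)=\infty$, then
$u=\infty$ in $Q_{t_0}$ by (\ref{up}). Then $t^{-1-b}\int\zeta\phi_f$ is
integrable near $t=0$, which contradicts (\ref{pos}). Hence $u$ is finite. It is
locally bounded by (\ref{up}), so it is a solution, and (\ref{cj}) holds for
$u$. As the double integral is finite, the last term of (\ref{cj}) tends to $0$
along a sequence $t\to0$. If $\nu\in I(u)$, we deduce from (\ref{pos}) that
$|\nu|-\delta\le M+C\delta$. Thus $|\nu|\le M$, and we conclude by (\ref{Tr}),
Lemma \ref{I}(ii) and inner regularity.
\end{proof}

\section{Comparison of two solutions}\label{s5}

In this section $u$ and $v$ are two solutions such that $u\not\equiv0$ and
$I(u)\subset I(v)$. We shall prove that $u\le v$.

\subsection{Comparison up to a scaling}

\begin{proposition}\label{two}
There is $\Lambda=\Lambda(N,p,q)\ge1$ such that $u\le v_\Lambda$ in $Q_\infty$.
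\end{proposition}

\begin{proof}
The main point is to find $\ell_0$ such that
\begin{equation}
v(x_0,\ell t_0)\ge c\,\ell^{-\kappa}\tu(x_0,t_0)\qquad
\text{for all }(x_0,t_0)\in Q_\infty,\ \ell\ge\ell_0.\label{claim}
\end{equation}

(i) Choice of a point. We argue as in the doubling lemma of \cite{PQS}. Suppose
$u(x_0,t_0)>0$. Let $L$ be large; the constants do not depend on $L$ until it is
fixed. Let $y_0$ maximize $\rho(\tu(y,t_0),t_0)-|y-x_0|/L$. Set
\[
k=\tu(y_0,t_0),\qquad r=\rho(k,t_0),\qquad\mathsf m=kr^N,\qquad B=B_{Lr}(y_0).
\]
Then $k\ge\tu(x_0,t_0)$, $|y_0-x_0|\le Lr$, and $\tu(t_0)\le Ck$ in $B$.

For the rest of this step and in step (ii) we replace $u$ by $u(\tau+\cdot)$,
with $\tau>0$ so small that still $\tu(t_0)\le Ck$ in $B$ and
$\tu(y_0,t_0)\ge k/2$. By (\ref{t2}),
\begin{equation}
\tu(t)\le Ck(t_0/t)^\kappa\quad\text{in }B,\ \text{for }t\le t_0.\label{B}
\end{equation}
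In $\omega=B_{3Lr/4}(y_0)$ we have $|\nabla\tu|+|J|^{1/(p-1)}\le Ck/r$ for
$t_0/4\le t\le t_0$. This follows from (\ref{loc}) if $t_0^bk$ is small, and from
(\ref{t1}) otherwise. Hence $\tu(t_0)\ge k/4$ in $B_{cr}(y_0)$, and
\[
U(x,t)=k(t/t_0)^{1/4}+\int_1^{t_0/t}\tu(x,\ell t)\,\ell^{-5/4}d\ell
\]
is an envelope in $\omega\times(0,t_0]$, by the argument given for
$U_u$.\medskip

(ii) Extraction of a measure. Since $\Gamma_*(r,t_0)=\beta(k,t_0)\le C$, we can
fix $R=cr$ such that $\int_0^R\Gamma_*(r',t_0)\,dr'/r'\le1/2$. Let $\nu$ minimize
the convex functional $\E_R(\nu)/s'-|\nu|$ among the measures
$\nu\le\mathbf 1_Bu(0)\,dx$. Let $f=(\K\nu)^\sigma\mathbf 1_{\{r'\le R\}}$. By
the first variation, $\K^*f\le1$ $\nu$-a.e., and $\nu=u(0)\,dx$ on
$B\cap\{\K^*f<1\}$. Therefore
\[
\|f\|^s=\E_R(\nu)=\int\K^*f\,d\nu\le|\nu|,\qquad
\int_{B\cap\{\K^*f<1\}}u(0)\le|\nu|.
\]
Let $\xi=(1-2|x-y_0|/(Lr))^+$, $\zeta=\xi^m$, and
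$X=\sup_{t\le t_0}\int\tu\zeta\phi_f$, which is finite. By the choice of $R$,
$\phi_f(t_0)\ge2^{-m}$, so $X\ge c\,\mathsf m$. We now estimate the right-hand
side of (\ref{ci}). Since $\phi_f$ is nondecreasing in time,
\[
t\int\mathsf g^q\zeta\phi_f\le C\int U\zeta\phi_f\le C(X+L^N\mathsf m).
\]
Let $a(t)=L^{-1/2}(t/t_0)^{\mu/2}$. By (\ref{B}),
$\tu^{p-2}\le C(Lr)^pa^{2p}/t$ in $B$. Young's inequality and (\ref{t2}) give
\[
|J||\nabla\zeta|\le a\zeta\frac{|J|^{p'}}\tu
+Ca^{1-p}\tu^{p-1}\frac{\xi^{m-p}}{(Lr)^p}
\le Ca\zeta\Big(\tu_t+\frac{\gamma\tu}t\Big)+C(a\zeta+a^{m+1})\frac\tu t.
\]
We multiply by $\phi_f$ and integrate over $B\times(0,t)$. As $a\phi_f$ is
nondecreasing in time, an integration by parts bounds the term containing
$\tu_t$ by $Ca(t_0)X$. With (\ref{B}) and the choice of $m$, we find
$\int_0^t\int|J||\nabla\zeta|\phi_f\le CL^{-1/2}(X+\mathsf m)$. Thus (\ref{ci})
yields
\[
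X\le C_\e|\nu|+C(\e+L^{-1/2})X+C(\e L^N+L^{-1/2})\,\mathsf m.
\]
We fix $L$ large, then $\e$ small, and obtain $|\nu|\ge c_1\mathsf m$.\medskip

(iii) Proof of (\ref{claim}). We return to the original $u$. Let $\nu_\tau$ be
the multiple of $\nu$ with mass $c_2\mathsf m$, where $c_2\le c_1$. Then
$\E_R(\nu_\tau)\le(c_2/c_1)^\sigma c_2\mathsf m$. Along a sequence $\tau\to0$,
$\nu_\tau$ converges to a measure $\nu_0\in\F$ supported in $\overline B$, with
the same mass and the same energy bound. Note that $t_0\mathsf m^{p-2}=r^d$. By
Lemma \ref{energy} we can fix $c_2$ so small that the following holds for these
measures, $\nu_0$ included: any solution below $h_{\nu_\tau}$ loses at most the
mass $c_2\mathsf m/4$ before time $t_0$, and is supported in $B_{(L+1)r}(y_0)$ at
time $t_0$.

The density of $\nu_\tau$ is bounded by $u(\tau)$, so
$\nu_\tau\in I(u(\tau+\cdot))$. By Lemma \ref{I}, it is the trace of an
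integrable solution below $u(\tau+\cdot)$. In the limit we get a solution below
$\min\{u,h_{\nu_0}\}$, with mass at least $\frac34c_2\mathsf m$ at time $t_0$. Its
trace $\nu'\le\nu_0$ belongs to $I(u)\subset I(v)$. So $\nu'$ is the trace of an
integrable solution below $v$, whose mass at time $t_0$ is at least
$c_2\mathsf m/2$. Hence $v(y_1,t_0)\ge ck$ at some point with $|y_1-x_0|\le Cr$,
and (\ref{claim}) follows from Lemma \ref{lower}(i).\medskip

(iv) Large values. Let $M$ be large and $k=u(x,t)\ge Mt^{-b}$. By (\ref{up}),
there is $\tau\le t$ with $\tau^{-b}=ck$ such that $u(\tau)\ge\tau^{-b}$ in
$B_R(x)$, where now $R=c(k^{q-1}t)^{1/q}$. By (\ref{claim}),
$v(\ell_0\tau)\ge ck$ in this ball. For $\ell>\ell_0$, Lemma \ref{lower}(ii)
gives
\[
\ell^\gamma v(x,\ell t)\ge ck\min\{\ell^{\gamma-1/(q-1)},M^{(2q-p)/q}\},
\]
which exceeds $k$ if $M$ and $\ell$ are large. We fix such an $M$. Where
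$u\le Mt^{-b}$, (\ref{claim}) gives
$\ell^\gamma v(x,\ell t)\ge c\,\ell^{\gamma-\kappa}u(x,t)/M$. So
$\Lambda=\ell^\gamma$ is suitable for $\ell$ large.
\end{proof}

\subsection{Behaviour near the initial time}

Next we build a weight which removes the region where the absorption
accumulated along vertical lines is large.

\begin{proposition}\label{init}
There is a locally Lipschitz function $\Sigma\ge|x|$ in $Q_1$ which satisfies
(\ref{h3}) and
\[
|\nabla\Sigma|\le C\big(1+g_0(U_u,t)^\sigma\big),\qquad
|t\Sigma_t|\le C\beta(U_u,t).
\]
\end{proposition}

\begin{proof}
(i) The weight. Let $\bar\beta(t)=\beta(U_u(t),t)$ and
$\bar\rho(t)=\rho(U_u(t),t)$. For large constants $L$ and $M$, and $t\le1$, we
set
\begin{gather*}
\phi(x,t)=\exp\Big(-|x|-M\int_t^1\bar\beta(x,Lt')\frac{dt'}{t'}\Big),\\
X(t)=\int\tu\phi,\qquad D(t)=\frac1t\int\tu\,\bar\beta(Lt)\,\phi.
\end{gather*}
We take $e^{-\Sigma}=\phi^2$. We have $|\nabla\bar\beta|\le Cg_0(U_u,t)^\sigma$,
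so by (\ref{U}) and (\ref{id}),
\[
\frac{|\nabla\phi|}\phi\le1+CMg_0(U_u(Lt),Lt)^\sigma
=1+CM\frac{\bar\beta(Lt)}{\bar\rho(Lt)}.
\]
The bounds on $\Sigma$ follow. By (\ref{U}) again,
$\bar\rho(t)\le CL^{-\mu}\bar\rho(Lt)$ and
$\bar\beta(t)\le C_L\bar\beta(Lt)$. Also $\bar\rho(t)\le Ct^\mu$, and
$D(t)\le CD(t')$ for $t\le t'\le8t\le1$. Let $\mathsf g=g_0(\tu(2t),t)$. Then
$\mathsf g^{p-1}\le C\tu(2t)\bar\rho(t)/t$ and
$\mathsf g^q\le C\tu(2t)\bar\beta(t)/t$. Since $\phi(t)\le\phi(2t)$, we get for
$t\le1/2$
\begin{equation}
\int\big(\mathsf g^{p-1}|\nabla\phi|+\mathsf g^q\phi\big)
\le(CML^{-\mu}+C_L)D(2t)+Ct^{\mu-1}X(2t).\label{err}
\end{equation}
Now $X'=MD-\int(J\cdot\nabla\phi+\mathcal A\phi)$, and by (\ref{t1}) the last
integral is controlled by (\ref{err}). We fix $L$ large, then $M$ large. For
$\tau<t_1\le1/2$ we obtain
\[
X(\tau)+\frac M2\int_\tau^{t_1}D\le X(t_1)+M\int_{t_1}^{2t_1}D
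+Ct_1^\mu\sup_{[\tau,2t_1]}X.
\]
Taking $t_1$ small, we see that $X$ is bounded and $D$ is integrable on $(0,1)$.
From here on the constants may depend on $u$. Since $\bar\beta(Lt)\ge c$ where
$u>t^{-b}$,
\begin{equation}
\int_{\{u>t^{-b}\}}\tu\phi\le CtD(t)\le C\int_t^{2t}D\to0\qquad
\text{as }t\to0.\label{big}
\end{equation}

(ii) Approximation by an integrable solution. Let $\e>0$. Let $0\le\chi\le1$ be
Lipschitz, with $\chi=0$ on $[0,\e]$ and $\chi=1$ on $[2\e,\infty)$. Let $z^\tau$
be the solution defined for $t\ge\tau$ by the compactly supported datum
\[
z^\tau(\tau)=\min\{u(\tau),\tau^{-b}\}\,\chi(\phi(\tau)).
\]
Then $z^\tau\le\min\{u,\tau^{-b}\}$, and its mass is at most $X(\tau)/\e$. Let
$\tilde z^\tau=t^{-b}\Theta(t^bz^\tau)$, and let $J^\tau,\mathcal A^\tau$ be the
corresponding quantities. We have
\begin{equation}
\Theta'(t^bz^\tau)|\nabla z^\tau|^q\le C\Big(\frac t{t-\tau}\Big)^{q/p}
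\mathsf g^q.\label{zt}
\end{equation}
Indeed $|\nabla z^\tau(t)|\le Cg(z^\tau(2t-\tau),t-\tau)$ by (\ref{grad}). If
$t\le2\tau$, then $z^\tau(2t-\tau)\le C\tu(2t)$. If $t\ge2\tau$, then
$z^\tau(2t-\tau)\le C\min\{u(2t),z^\tau(t)+t^{-b}\}$ by (\ref{up}), and we use
the decay of $\Theta'$ as for (\ref{t1}).

As $\Theta''\le0$, (\ref{zt}) bounds $|J^\tau|$ and $\mathcal A^\tau$ from above
by $C(t/(t-\tau))^{q/p}$ times $\mathsf g^{p-1}$ and $\mathsf g^q$ respectively.
By (\ref{err}), $Y(t)=\int(\tu-\tilde z^\tau)\phi^2$ satisfies
\[
Y'(t)\le C\Big(\frac t{t-\tau}\Big)^{q/p}\big(D(2t)+t^{\mu-1}\big).
\]
Since $q<p$, we get $Y(t)\le Y(\tau)+C\int_0^{8t}D+Ct^\mu$ for $t\le1/8$. By
(\ref{big}), $Y(\tau)\le2\e X(\tau)+o(1)$ as $\tau\to0$. Along a sequence
$\tau\to0$, $z^\tau$ converges to an integrable solution $z\le u$, and using
(\ref{big}) again,
\[
\limsup_{t\to0}\int\min\{u-z,t^{-b}\}\phi^2\le2\e\sup X.
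\]

(iii) By Proposition \ref{diffuse} and (C3), the trace $\nu$ of $z$ is the limit
of a nondecreasing sequence of $I(u)\subset I(v)$. By the $L^1$ contraction for
$(E_0)$, $\int(z-v)^+\le\int(h_\nu-v)^+\to0$ as $t\to0$. Since $\e$ is
arbitrary, (\ref{h3}) follows.
\end{proof}

\subsection{The comparison theorem}

\begin{theorem}\label{comp}
If two solutions satisfy $I(u)\subset I(v)$, then $u\le v$.
\end{theorem}

\begin{proof}
We can suppose $u\not\equiv0$. By Proposition \ref{two} there is a least
$\lambda^*\in[1,\Lambda]$ such that $u\le v_{\lambda^*}$ in $Q_1$. Suppose that
$\lambda^*>1$. For $(1+\lambda^*)/2<\lambda<\lambda^*$ we apply Proposition
\ref{key} to $u$ and $v_\lambda$ in $Q_1$, with $\Sigma$ given by Proposition
\ref{init}, and
\[
A=\e_0(U_v+1),\qquad V=v_\lambda+A,\qquad
\theta_0=((1+\lambda^*)/2)^{-\sigma}.
\]
We have $tA_t\ge-\e_0\tilde v\ge-\e_0V$. By (\ref{up}) and (\ref{U}),
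$v(\ell t)\le C(v(t)+\tilde v(\ell t))\le CV$ for $1\le\ell\le8\Lambda^{p-2}$.
By Proposition \ref{two}, $U_u\le CU_v\le CV$. Moreover $g_0\asymp g$ at levels
at most $Ct^{-b}$, and $g(V,t)\ge c$ in $Q_1$. Hence the gradient bounds in
(\ref{h1}), and (\ref{h2}), hold with $C_0$ independent of $\lambda$. Condition
(\ref{h3}) holds because $v_\lambda\ge v$. Finally, by (\ref{time}),
\[
u-v_\lambda\le v_{\lambda^*}-v_\lambda\le C(\lambda^*-\lambda)^{1/2}V\le\delta V
\]
if $\lambda$ is close to $\lambda^*$. Then $u\le v_\lambda$ in $Q_1$, a
contradiction. So $u\le v$ in $Q_1$, and therefore in $Q_\infty$.
\end{proof}

\section{Existence and uniqueness with a given trace}\label{s6}

By Lemma \ref{I} and Theorem \ref{comp}, every $\nu\in\F$ is the trace of a
unique integrable solution $v^\nu$. It is nondecreasing in $\nu$, and
$\nu\in I(u)$ if and only if $v^\nu\le u$. If $I\subset\F$ is directed, then by
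Lindel\"of's theorem $\sup_{\nu\in I}v^\nu$ is the limit of a nondecreasing
sequence $v^{\nu_j}$, with $\nu_j\in I$.

\subsection{Solutions with any admissible measure}

\begin{proof}[Proof of Theorem \ref{main}]
(i) Monotone approximation. Let $u$ be a solution. Then
$v=\sup_{\nu\in I(u)}v^\nu$ is a solution, $v\le u$ and $I(u)\subset I(v)$. By
Theorem \ref{comp}, $u=v$.\medskip

(ii) A separation argument. Let $\UU=\Tr u$. Let $I_n$ be the set of measures of
$I(u)$ supported in $\overline B_n$; it is convex by Lemma \ref{I}(ii). Let
$\mathcal C_n$ be the closure of $\K I_n$ in $L^{s'}(\R^N\times(0,1),dx\,dr/r)$.

Let $\nu\in\F$ be supported in $\overline B_n$, with $\K\nu\in\mathcal C_n$. We
claim that $\nu\in I(u)$. Take $\nu_j\in I_n$ with $\K\nu_j\to\K\nu$. The masses
are bounded, and $\K$ is injective since $e^{-|x|}$ has a positive Fourier
transform. So $\nu_j\to\nu$ narrowly. Moreover $\E_R(\nu_j)\to\E_R(\nu)$ for
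$R\le1$. A subsequence of $v^{\nu_j}$ converges to a solution below
$\min\{u,h_\nu\}$, whose trace is $\nu$ by (\ref{abs}). This proves the claim.

By the Hahn-Banach theorem and separability, $\mathcal C_n$ is the intersection
of countably many half-spaces $\{\langle\cdot,f_{n,j}\rangle\le c_{n,j}\}$. Let
$\varphi_{n,j}=\K^*f_{n,j}$. By Lemma \ref{I}(ii) and (\ref{Tr}), we can take
\[
c_{n,j}=\sup_{\nu\in I_n}\int\varphi_{n,j}\,d\nu
=\int_{\overline B_n}\varphi_{n,j}^+\,d\UU<\infty.
\]
Thus a measure $\nu\in\F$ supported in $\overline B_n$ belongs to $I(u)$ as soon
as
\begin{equation}
\int\varphi_{n,j}\,d\nu\le\int_{\overline B_n}\varphi_{n,j}^+\,d\UU\qquad
\text{for all }j.\label{hb}
\end{equation}
In particular $I(u)=\{\nu\in\F:\nu\le\Tr u\}$. By Theorem \ref{comp},
$\Tr u\le\Tr v$ implies $u\le v$. The converse is obvious.\medskip

(iii) The trace is admissible. The sets $B_n\cap\{\varphi_{n,j}>1/i\}$ are
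quasi-open, of finite $\UU$-measure. Let $\mathcal R$ be their union and
$\mathcal S=\R^N\setminus\mathcal R$. Any $\nu\in\F$ with $\nu(\mathcal R)=0$
satisfies (\ref{hb}) for $n$ large, so it belongs to $I(u)$, as do all its
multiples. By (C2), $\UU=\infty$ on the nonpolar Borel subsets of $\mathcal S$.
If $\mathcal R$ were polar, we would have $I(u)=\F$. Then $u\ge Sf$ for all $f$,
which contradicts Lemma \ref{lower}(ii).\medskip

(iv) Existence. Let $\UU$ be admissible, with $\mathcal R=\bigcup O_i$, where
$O_i$ is quasi-open and $\UU(O_i)<\infty$. The set $I=\{\nu\in\F:\nu\le\UU\}$ is
directed. Its supremum is $\UU$, by (C3) on $\mathcal R$ and by (C2) on
$\mathcal S$. Some $O_i$ is not polar, so $u=\sup_{\nu\in I}v^\nu$ is a solution
by Proposition \ref{mono}. Clearly $\Tr u\ge\UU$. Equality holds on $\mathcal S$,
because $\Tr u$ is diffuse. Let $K\subset O_i$ be compact and $W\supset K$ be
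open. Proposition \ref{mono} gives $\Tr u\,(O_i\cap W)\le\UU(O_i\cap W)$; this is
trivial if $O_i\cap W$ is polar. Letting $W$ decrease to $K$, we get
$\Tr u\,(K)\le\UU(K)$. Hence $\Tr u=\UU$.
\end{proof}

\subsection{Radon measures and rough traces}

\begin{proof}[Proof of Theorems \ref{radon} and \ref{rough}]
Let $u$ be a solution and $\UU=\Tr u$. Let $\mathcal S_0$ be the closed set of
the points having no neighbourhood of finite $\UU$-measure. Let
$0\le\xi\in C_c^1(\R^N)$. By Young's inequality,
$\int v^\nu(t)\xi^m\le\int\xi^md\nu+C(\xi)t$ for $\nu\in\F$. Since $u$ is the
supremum of the $v^\nu$, $\nu\in I(u)$, we obtain
\[
\lim_{t\to0}\int u(t)\,\xi^m=\int\xi^md\UU\in[0,\infty].
\]
Thus $u$ has the rough trace $(\mathcal S_0,u_0)$, where $u_0$ is the
restriction of $\UU$ to $\R^N\setminus\mathcal S_0$. In particular $u(t)$
converges weakly$^*$ to a Radon measure $u_0$ on $\R^N$ if and only if
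$\Tr u=u_0$. A Radon measure is admissible if and only if it is diffuse. So
Theorem \ref{radon} follows from Theorem \ref{main}.

Likewise $u(t)\to0$ outside a closed set $F$ if and only if $\UU$ is carried by
$F$. With (C2), this gives Theorem \ref{rough}(ii).

If $q<q_*$, the capacity of nonempty sets is bounded from below. So only the
empty set is polar, and the quasi-open sets are open. The admissible measures
then correspond exactly to the couples $(\mathcal S_0,u_0)$ with
$\mathcal S_0\ne\R^N$.

If $q\ge q_*$, we follow the idea of Le Gall's example. Take a dense sequence
$(x_j)$, and radii $r_j$ such that the capacities and the volumes of the balls
$B_{2r_j}(x_j)$ are summable. Let $\mathcal S=\bigcup\overline B_{r_j}(x_j)$. Its
complement $\mathcal R$ is quasi-open and has positive Lebesgue measure. For
$a\ge0$, let $\UU_a$ be equal to $a\,dx$ on $\mathcal R$, to $\infty$ on the
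nonpolar subsets of $\mathcal S$, and to $0$ on the polar ones. These measures
are admissible and distinct, and they are infinite on every ball. The
corresponding solutions all have $\mathcal S_0=\R^N$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AH} D.R. Adams and L.I. Hedberg, \emph{Function Spaces and Potential
Theory}, Springer, 1996.

\bibitem{ATU} D. Andreucci, A.F. Tedeev and M. Ughi, The Cauchy problem for
degenerate parabolic equations with source and damping, Ukr. Math. Bull. 1
(2004), 1--23.

\bibitem{BP} P. Baras and M. Pierre, Probl\`emes paraboliques semi-lin\'eaires
avec donn\'ees mesures, Applicable Anal. 18 (1984), 111--149.

\bibitem{BL} J.-Ph. Bartier and Ph. Lauren\c cot, Gradient estimates for a
degenerate parabolic equation with gradient absorption and applications, J.
Funct. Anal. 254 (2008), 851--878.

\bibitem{BeL} S. Benachour and Ph. Lauren\c cot, Global solutions to viscous
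Hamilton-Jacobi equations with irregular initial data, Comm. Partial
Differential Equations 24 (1999), 1999--2021.

\bibitem{BC} Ph. B\'enilan and M.G. Crandall, Regularizing effects of
homogeneous evolution equations, in \emph{Contributions to Analysis and
Geometry}, Johns Hopkins Univ. Press, 1981, 23--39.

\bibitem{BD2} M.F. Bidaut-V\'eron and N.A. Dao, $L^\infty$ estimates and
uniqueness results for nonlinear parabolic equations with gradient absorption
terms, Nonlinear Anal. 91 (2013); arXiv:1202.2674.

\bibitem{BD} M.F. Bidaut-V\'eron and N.A. Dao, Initial trace of solutions of
Hamilton-Jacobi parabolic equation with absorption, Adv. Nonlinear Stud. 15
(2015); arXiv:1407.4442.

\bibitem{DM} G. Dal Maso and U. Mosco, Wiener's criterion and
$\Gamma$-convergence, Appl. Math. Optim. 15 (1987), 15--63.

\bibitem{Di} E. DiBenedetto, \emph{Degenerate Parabolic Equations}, Springer,
1993.

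\bibitem{DH} E. DiBenedetto and M.A. Herrero, On the Cauchy problem and initial
traces for a degenerate parabolic equation, Trans. Amer. Math. Soc. 314 (1989),
187--224.

\bibitem{Dy} E.B. Dynkin, \emph{Superdiffusions and Positive Solutions of
Nonlinear Partial Differential Equations}, Amer. Math. Soc., 2004.

\bibitem{DK} E.B. Dynkin and S.E. Kuznetsov, Fine topology and fine trace on the
boundary associated with a class of semilinear differential equations, Comm.
Pure Appl. Math. 51 (1998), 897--936.

\bibitem{EV} J.R. Esteban and J.L. V\'azquez, R\'egularit\'e des solutions
positives de l'\'equation parabolique $p$-laplacienne, C. R. Acad. Sci. Paris
S\'er. I 310 (1990), 105--110.

\bibitem{FP} D. Feyel and A. de la Pradelle, Topologies fines et
compactifications associ\'ees \`a certains espaces de Dirichlet, Ann. Inst.
Fourier 27 (1977), 121--146.

\bibitem{GV} K. Gkikas and L. V\'eron, Classification of positive solutions of
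heat equation with supercritical absorption, arXiv:1308.1361.

\bibitem{IL} R.G. Iagar and Ph. Lauren\c cot, Asymptotic behavior for a singular
diffusion equation with gradient absorption, arXiv:1301.5984.

\bibitem{KV} S. Kamin and J.L. V\'azquez, Fundamental solutions and asymptotic
behaviour for the $p$-Laplacian equation, Rev. Mat. Iberoamericana 4 (1988),
339--354.

\bibitem{LV} Ph. Lauren\c cot and J.L. V\'azquez, Localized non-diffusive
asymptotic patterns for nonlinear parabolic equations with gradient absorption,
J. Dynam. Differential Equations 19 (2007), 985--1005.

\bibitem{Ma} M. Marcus, Complete classification of the positive solutions of
$-\Delta u+u^q=0$, J. Anal. Math. 117 (2012), 187--220.

\bibitem{MV} M. Marcus and L. V\'eron, Initial trace of positive solutions of
some nonlinear parabolic equations, Comm. Partial Differential Equations 24
(1999), 1445--1499.

\bibitem{Ms} B. Mselati, Classification and probabilistic representation of the
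positive solutions of a semilinear elliptic equation, Mem. Amer. Math. Soc. 168
(2004).

\bibitem{NV} T. Nguyen Phuoc and L. V\'eron, Initial trace of positive solutions
of a class of degenerate heat equation with absorption, arXiv:1101.1576.

\bibitem{PQS} P. Pol\'a\v cik, P. Quittner and Ph. Souplet, Singularity and
decay estimates in superlinear problems via Liouville-type theorems I, Duke
Math. J. 139 (2007), 555--579.

\bibitem{Sh} P. Shi, Self-similar very singular solution of a $p$-Laplacian
equation with gradient absorption: existence and uniqueness, J. Southeast Univ.
20 (2004), 381--386.

\bibitem{R1} \emph{Uniqueness of renormalized solutions to the $p$-Laplace
equation with measure data}, preprint (2026), arXiv:2612.27972.

\bibitem{R2} \emph{SOLA are unique}, preprint (2026), arXiv:2612.27173.

\end{thebibliography}

\end{document}
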